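\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qn}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Decomposing a layer of a hypercube into isomorphic hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a $k$-uniform hypergraph with $t$ edges and at most $(1-\eps)n$
vertices. We show that, if $n$ is large in terms of $t$ and $\eps$ alone, then
the complete $k$-uniform hypergraph on $n$ vertices can be decomposed into
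copies of $F$ whenever the obvious divisibility conditions hold. For fixed $k$
this is a theorem of Glock, K\"uhn, Lo and Osthus; here $k$ is arbitrary and may
be linear in $n$. It follows that Gruslys's partition theorem for the hypercube
has an analogue in every layer. It also follows that, for any graph $H$ and
large $k$, the Kneser graph $KG(n,k)$ can be partitioned into induced copies of
$H$ as soon as $|H|$ divides $\binom nk$ and $n/k$ exceeds the fractional
chromatic number of $H$ by $\eps$.
\end{abstract}

\section{Introduction}

One of the central problems of design theory is to decide when the complete
$k$-uniform hypergraph (or \emph{$k$-graph}) $K_n^{(k)}$ has an
\emph{$F$-decomposition}, that is, a partition of its edges into copies of a
given $k$-graph $F$. There are some necessary conditions. Write $d_F(S)$ for the
number of edges of $F$ that contain a set $S$, and $g_i(F)$ for the highest
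common factor of the numbers $d_F(S)$ with $|S|=i$. A $k$-graph $G$ can only
have an $F$-decomposition if it is \emph{$F$-divisible}, meaning that $g_i(F)$
divides $d_G(S)$ whenever $|S|=i\le k$. For $G=K_n^{(k)}$ this reads
\begin{equation}\label{eq:div}
  g_i(F) \,\Big|\, \binom{n-i}{k-i} \qquad (0\le i\le k).
\end{equation}
If $F$ is fixed and $n$ is large, then these conditions are sufficient. This was
proved by Wilson~\cite{Wilson76} for graphs, by Keevash~\cite{Keevash14} for
complete $F$, and by Glock, K\"uhn, Lo and Osthus~\cite{GKLO} in general.

Answering a question of Offner, Gruslys~\cite{Gruslys} found a counterpart of
Wilson's theorem in the hypercube: if the size of $X\subset\{0,1\}^m$ is a power
of $2$, then isometric copies of $X$ partition $\{0,1\}^n$ for all large $n$.
Gruslys and Letzter~\cite{GL} studied approximate versions, and Bonamy, Morrison
and Scott~\cite{BMS} showed that two extensions conjectured in~\cite{Gruslys}
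are false.

These results concern the same space, since the edges of $K_n^{(k)}$ form the
$k$th layer of $\{0,1\}^n$. However, neither says anything about most of the
layers. The theorems of design theory apply when $k$ is tiny compared to $n$;
for example, the explicit bound on $n$ in~\cite{Keevash24} is at least doubly
exponential in $k$. Gruslys's proof rests on a theorem about product
sets~\cite{GLT}, and a layer is not a product. This leads to the following
question.

\begin{qn}\label{qn:main}
Let $F$ be a $k$-graph with a bounded number of edges. Do the conditions
\eqref{eq:div} guarantee an $F$-decomposition of $K_n^{(k)}$ even when $k$ is
comparable to $n$?
\end{qn}

The classical result in this direction is Baranyai's theorem~\cite{Baranyai},
which gives a positive answer when the edges of $F$ are pairwise disjoint. We
are not aware of an earlier result of this kind for general $F$. In this paper
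we show that the answer is positive for every $F$ that fits into $[n]$ with a
little room to spare.

\begin{thm}\label{thm:main}
For every positive integer $t$ and every $\eps>0$ there exists $n_0$ such that
the following holds for all $n\ge n_0$ and all $k\ge1$. If $F$ is a $k$-graph
with $t$ edges and at most $(1-\eps)n$ vertices, then $K_n^{(k)}$ has an
$F$-decomposition if and only if \eqref{eq:div} holds.
\end{thm}

Thus, for a given number of edges, `sufficiently large $n$' in the theorem of
Glock, K\"uhn, Lo and Osthus can be taken to mean $n\ge(1+o(1))|V(F)|$ as
$k\to\infty$. This is asymptotically best possible.

The first consequence is a version of Gruslys's theorem for a single layer. As
in~\cite{Gruslys}, a \emph{copy} of $X\subset\{0,1\}^m$ is obtained by appending
constant coordinates and then permuting the coordinates.

\begin{cor}\label{cor:layer}
Let $X$ be a non-empty subset of the $r$th layer of $\{0,1\}^m$ and let $n$ be
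sufficiently large. Then, for every $k$ with $r\le k\le n/2$, the $k$th layer of
$\{0,1\}^n$ can be partitioned into copies of $X$ if and only if \eqref{eq:div}
holds for a copy $F$ of $X$ in that layer.
\end{cor}

Indeed, such a copy is a $k$-graph with $|X|$ edges and at most $n/2+m$
vertices. The layers above the middle are dealt with by taking complements.

The second consequence concerns the \emph{Kneser graph} $KG(n,k)$, in which two
$k$-subsets of $[n]$ are adjacent if they are disjoint. It can only contain a
graph $H$ if $n/k\ge\chi_f(H)$, where $\chi_f$ denotes the fractional chromatic
number. It turns out that the threshold for a partition into copies of $H$ is
asymptotically the same as the threshold for one copy.

\begin{cor}\label{cor:kneser}
Let $H$ be a graph, let $\eps>0$ and let $k$ be sufficiently large. If
$n\ge(\chi_f(H)+\eps)k$ and $|H|$ divides $\binom nk$, then the vertex set of
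$KG(n,k)$ can be partitioned into induced copies of $H$.
\end{cor}

\begin{proof}
Give the vertices of $H$ $b$-subsets of $[a]$, where $a/b=\chi_f(H)$, so that
adjacent vertices get disjoint sets. Replace each element of $[a]$ by
$\lfloor (k-|H|)/b\rfloor$ elements. Add a new common element to each pair of
sets that belong to non-adjacent vertices, and then fill each set up to size $k$
with private elements. We obtain a $k$-graph $F$ on at most $\chi_f(H)k+O(1)$
vertices, every copy of which induces $H$ in $KG(n,k)$. Each edge has a private
vertex, so $g_i(F)=1$ for $1\le i\le k$. Since $g_0(F)=|H|$,
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Overview of the proof}\label{sec:overview}

Let $\Omega$ be the set of $k$-subsets of $[n]$ and let $N=|\Omega|$. We call
the elements of $\Omega$ \emph{points} and the elements of $[n]$
\emph{vertices}. For $Z\subset\Omega$, let $\Delta(Z)$ be the largest number of
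points of $Z$ that contain a common $(k-1)$-set. We will prove a stronger form
of Theorem~\ref{thm:main}, in which the host need not be complete.

\begin{thm}\label{thm:dense}
For every $t$ and $\eps>0$ there exist $\delta>0$ and $n_0$ such that the
following holds for all $n\ge n_0$ and all $k\ge1$. Let $F$ be a $k$-graph with
$t$ edges and at most $(1-\eps)n$ vertices. Then every $F$-divisible
$G\subset\Omega$ with $\Delta(\Omega\sm G)\le\delta n$ has an $F$-decomposition.
\end{thm}

If $\delta$ and $n_0$ are allowed to depend on $F$, then this is the case
$p=\lambda=1$ of \cite[Theorem~1.1]{GKLO}. That result settles any bounded range
of $k$, since such a range contains only finitely many $F$. The case $t=1$ is
trivial. We therefore fix $t\ge2$ and $\eps$, put
\begin{equation}\label{eq:constants}
  r=4t+5,\qquad s=2r+2t+2,\qquad k_0=10(st)^2,
\end{equation}
and consider a sequence of instances $(n,k,F,G)$ with
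\[
  n\to\infty,\qquad k\ge k_0,\qquad \Delta(\Omega\sm G)=o(n).
\]
It is enough to show that all but finitely many of them have a decomposition.
Implicit constants depend only on $t$ and $\eps$, and \emph{whp} means with
probability tending to $1$. Note that $n-k\ge\eps n$ and
$\binom n{k_0}\le N\le\min(2^n,n^k)$.

A \emph{tile} is a copy of $F$ in $\Omega$, regarded as a set of $t$ points, and
a set is \emph{tileable} if it is a disjoint union of tiles. We identify a set
of points with its sum in $\Z^\Omega$, write $\gen{\cdot}$ for the integer span,
and let $L$ be the span of all tiles.

We follow the outline of Delcourt and Postle~\cite{DP} and
Keevash~\cite{Keevash24}. We set aside a sparse reserve $X$ and an absorber $A$,
cover everything else with the help of $X$, and use $A$ to deal with the rest of
$X$. Two difficulties are specific to large $k$. First, a tile may involve
almost all vertices, and yet each gadget has to consist of boundedly many tiles.
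Second, $\Omega$ may be exponentially large while a point lies in only
polynomially many tiles. The leftover then has to be moved over long distances
before it cancels, and we cannot afford to lose even a factor of $k$ in
sparseness while moving it.

We start with the signed version of the problem. Part (b) below is the `local
decodability' of~\cite{Keevash24}; what matters here is that the constants do
not depend on $k$.

\begin{lem}\label{lem:signed}
There are integers $M\ge2$ and $C$, depending only on $t$ and $\eps$, such that
the following hold for large $n$.
\begin{itemize}
\item[(a)] $G\in L$.
\item[(b)] For every point $x$, the vector $Mx$ is a signed sum of at most $C$
  tiles which together use at most $(1-\eps/2)n$ vertices.
\end{itemize}
\end{lem}

We call a signed sum as in (b) a \emph{decoder at $x$}. A random set $Y$ of
$O(1)$ points is \emph{loose} if $\PP(Y\cap Z\ne\emptyset)=O(\Delta(Z)/n)$ for
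every $Z\subset\Omega$.

\begin{obs}\label{obs:loose}
\mbox{}
\begin{itemize}
\item[(a)] Let $Y$ be a random set of $O(1)$ points whose distribution is
  invariant under the permutations of a set $V\subset[n]$. If every point of $Y$
  meets $V$ and misses at least $\eps n/4$ vertices of $V$, then $Y$ is loose.
\item[(b)] The points other than $x$ of a uniformly random tile containing $x$,
  or of a uniformly random decoder at $x$, form a loose set.
\item[(c)] For $y\ne x$, the proportion of the tiles containing $x$ that also
  contain $y$ is $O(1/(kn))$.
\end{itemize}
\end{obs}

\begin{proof}
Choose $y\in Y$ uniformly and delete a uniformly random vertex of $y\cap V$,
leaving a set $f$. Given $f$, the deleted vertex is uniform on $V\sm f$, so
$\PP(y\in Z)\le4\Delta(Z)/(\eps n)$. This proves (a), and (b) follows by taking
$V=[n]\sm x$.

For (c), let $j=|x\sm y|$. We may assume that some tile contains both points, so
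$1\le j\le n-k-\eps n$. By symmetry, the proportion is at most
$t/\bigl(\binom kj\binom{n-k}j\bigr)$. The denominator is at least $k(n-k)$ if
$j<k$, and at least $\binom{n-k}2\ge k(n-k)/2$ if $j=k$.
\end{proof}

The usual measure of sparseness is $\Delta$, but attaching random gadgets to a
set can increase $\Delta$ by a power of $k$. We use a stronger notion, designed
to survive such operations. An \emph{object} is a structure made of $O(1)$
subsets of $[n]$, possibly with signs or labels; points, tiles and decoders are
examples. A \emph{rule} $\rho$ assigns to each object $a$ of some $S_n$-invariant
class a random object $\rho(a)$, in such a way that $\rho(\pi a)$ is distributed
as $\pi\rho(a)$ for every $\pi\in S_n$. Rules can be composed. They may depend on
$n$, $k$ and $F$, but not on our random choices.

Let $\cA$ be a random family of objects, with repetitions allowed, and let
$\kappa$ be a rule whose values are points. The \emph{load} of a $(k-1)$-set $f$
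is
\[
  \sum_{a\in\cA}\PP\bigl(f\subset\kappa(a)\bigr),
\]
where the probabilities refer only to $\kappa$. We say that $\cA$ is
\emph{$\kappa$-thin} if whp the largest load is $o(n)$, and \emph{thin} if it is
$\kappa$-thin for every such $\kappa$. Subfamilies and unions of $O(1)$ thin
families are thin. We may also replace each object by its $O(1)$ parts, or label
these parts in any way: to see this, compose $\kappa$ with the rule that picks a
random part or labelling. In particular, the set $Z$ of all points occurring in
a thin family satisfies $\Delta(Z)=o(n)$ whp.

The next lemma is the main new ingredient.

\begin{lem}\label{lem:generate}
There are a random set $X\subset G$ and a thin family $\cT$ of tiles such that
whp
\begin{itemize}
\item[(a)] $\Delta(X)=o(n)$;
\item[(b)] for every point $x$, a proportion at least $(\log n)^{-t}$ of the
  tiles $T\ni x$ satisfy $T\sm\{x\}\subset X$;
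\item[(c)] every vector in $L$ that is supported on $X$ lies in
  $\gen{\cT}+M\Z^\Omega$.
\end{itemize}
\end{lem}

The congruences in (c) can be turned into genuine tilings.

\begin{lem}\label{lem:absorb}
Let $\cT$ be a thin family of tiles and let $Z$ be a random set with
$\Delta(Z)=o(n)$ whp. Then whp there is a set $A\subset\Omega\sm Z$ with
$\Delta(A)=o(n)$ such that $A\cup R$ is tileable for every $R\subset Z$ that
lies in $\gen{\cT}+M\Z^\Omega$.
\end{lem}

Finally, we need the `nibble with reserves' theorem stated in~\cite{DP}.

\begin{thm}[Delcourt and Postle]\label{thm:nibble}
For every $t\ge2$ and $\beta\in(0,1)$ there exists $\alpha>0$ such that the
following holds for all sufficiently large $D$. Let $U$ and $X$ be disjoint
sets. Let $\mathcal H_1$ and $\mathcal H_2$ be $t$-uniform multi-hypergraphs,
where the edges of $\mathcal H_1$ lie in $U$ and each edge of $\mathcal H_2$ has
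one element in $U$ and the rest in $X$. Suppose that
\begin{itemize}
\item any two elements lie in at most $D^{1-\beta}$ common edges of
  $\mathcal H_1\cup\mathcal H_2$;
\item each element of $U$ has degree between $D-D^{1-\beta}$ and $D$ in
  $\mathcal H_1$, and at least $D^{1-\alpha}$ in $\mathcal H_2$;
\item each element of $X$ has degree at most $D$ in $\mathcal H_2$.
\end{itemize}
Then $\mathcal H_1\cup\mathcal H_2$ has a matching that covers $U$.
\end{thm}

We prove the three lemmas in Sections~\ref{sec:signed}--\ref{sec:absorb}. Let us
first see how they fit together.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Take $X$ and $\cT$ from Lemma~\ref{lem:generate}, and take $A$ from
Lemma~\ref{lem:absorb} with $Z=X\cup(\Omega\sm G)$. Fix an outcome for which all
the conclusions hold. Let $U=G\sm(X\cup A)$, so that $\Delta(\Omega\sm U)=o(n)$.

We first find a fractional tiling of $U$, by the boosting argument
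of~\cite{GKLO}. Let $D_0$ be the number of tiles containing a given point. For
$x\in U$, let $\eta_x$ be the proportion of the tiles containing $x$ that do not
lie in $U$. By Observation~\ref{obs:loose}(b), $\eta_x=o(1)$ uniformly in $x$,
and a uniformly random decoder at $x$ lies in $U$ with probability at least
$1/2$. Let $\psi_x(T)$ be the expected coefficient of a tile $T$ in this
decoder, conditioned on the decoder lying in $U$. For tiles $T\subset U$ put
\[
  w(T)=\frac1{D_0}+\frac1M\sum_{x\in U}\eta_x\psi_x(T).
\]
Then $\sum_{T\ni y}w(T)=(1-\eta_y)+\eta_y=1$ for every $y\in U$. The $ND_0/t$
tiles form a single $S_n$-orbit, so $\sum_x|\psi_x(T)|\le2Ct/D_0$ by double
counting. Hence $0\le w(T)\le2/D_0$.

Let $D=n^{10}$ and $\beta=1/20$. We give the tiles independent Poisson
multiplicities. A tile $T\subset U$ is put into $\mathcal H_1$ with mean
multiplicity $(D-D^{2/3})w(T)$, and a tile with one point in $U$ and the rest in
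$X$ is put into $\mathcal H_2$ with mean multiplicity $D/(2D_0)$. There are
$O(4^n)$ degrees and codegrees, so whp they are all within $D^{2/3}$ of their
means. By Observation~\ref{obs:loose}(c) the mean codegrees are $O(D^{9/10})$.
Together with Lemma~\ref{lem:generate}(b), this verifies the hypotheses of
Theorem~\ref{thm:nibble}.

We obtain disjoint tiles that cover $U\cup(X\sm R)$ exactly, for some
$R\subset X$. Lemma~\ref{lem:absorb} applied to the empty set gives $A\in L$,
and $G\in L$ by Lemma~\ref{lem:signed}, so $R\in L$. By
Lemma~\ref{lem:generate}(c) and Lemma~\ref{lem:absorb}, $A\cup R$ is tileable.
Hence so is $G$.
\end{proof}

\section{Constructing signed decompositions}\label{sec:signed}

The \emph{distance} between two points $x,y$ is $|x\sm y|$. We write $B(b,j)$
for the ball of radius $j$ about a point $b$, and
$I(x,b)=\{y\in\Omega: x\cap b\subset y\subset x\cup b\}$. An
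\emph{$i$-octahedron} is a vector
\[
  (1-\tau_1)\cdots(1-\tau_i)\,x\in\Z^\Omega,
\]
where $\tau_1,\dots,\tau_i$ are disjoint transpositions, each exchanging a
vertex of $x$ with a vertex outside $x$. We extend the degrees $d_\phi(S)$
linearly to $\phi\in\Z^\Omega$. In an $i$-octahedron, all sets of size less than
$i$ have degree $0$. The converse is a theorem of Graver and Jurkat~\cite{GJ},
which we need in a local form.

\begin{lem}\label{lem:oct}
Let $n,k,i$ be any integers with $1\le i\le\min(k,n-k)$, and let $b\in\Omega$.
\begin{itemize}
\item[(a)] Every point $x$ differs from a vector supported on $B(b,i-1)$ by an
  integer combination of $i$-octahedra inside $I(x,b)$.
\item[(b)] If $\phi\in\Z^\Omega$ is supported on $B(b,j)$ and $d_\phi(S)=0$
  whenever $|S|<i$, then $\phi$ is an integer combination of $i$-octahedra
  inside $B(b,j)$.
\end{itemize}
\end{lem}

\begin{proof}
If $|x\sm b|\ge i$, choose $i$ disjoint transpositions between $x\sm b$ and
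$b\sm x$. The resulting octahedron expresses $x$ in terms of points of $I(x,b)$
that are closer to $b$, and (a) follows by induction.

For (b), assume that $b$ consists of the last $k$ vertices. Call $x$
\emph{reducible} if there are $i$ disjoint pairs $v<v'$ with $v\in x$ and
$v'\notin x$. The corresponding octahedron expresses $x$ in terms of points that
have a larger sum of elements and are no further from $b$. So we may assume that
$\phi$ is supported on irreducible points, and we must show that $\phi=0$.

By K\"onig's theorem, $x$ is irreducible if and only if the walk
\[
  h(l)=|x\cap[l]|+|\{l+1,\dots,n\}\sm x| \qquad (0\le l\le n)
\]
visits $i-1$. This walk goes from $n-k$ to $k$ in steps of $\pm1$, so by the
reflection principle there are $\binom n{i-1}$ irreducible points. They span
$\Z^\Omega$ modulo $i$-octahedra. The map $\phi\mapsto(d_\phi(S))_{|S|=i-1}$
vanishes on $i$-octahedra and has rank $\binom n{i-1}$, by Gottlieb's
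theorem~\cite{Gottlieb}. Hence the images of the irreducible points are linearly
independent, as required.
\end{proof}

From now on, an \emph{octahedron} is a $t$-octahedron, and $\Lambda$ is the span
of all octahedra. Regard $F$ as a tile. If $S$ is a set of $i\le t$ vertices of
$F$ and $\tau_1,\dots,\tau_i$ exchange them with distinct vertices outside $F$,
then
\begin{equation}\label{eq:link}
  (1-\tau_1)\cdots(1-\tau_i)F
  =\sum_{e\in F:\,S\subset e}(1-\tau_1)\cdots(1-\tau_i)\,e .
\end{equation}
Some $t$-set $S$ lies in exactly one edge of $F$. Therefore \emph{every
octahedron is a signed sum of $2^t$ tiles}, and $\Lambda\subset L$.

The proof of Lemma~\ref{lem:signed}(a) is along the lines of Wilson's work on
signed hypergraph designs~\cite{Wilson99}.

\begin{proof}[Proof of Lemma~\ref{lem:signed}(a)]
We find, for $i=0,\dots,t$, a vector $\phi_i\in G+L$ in which all sets of size
less than $i$ have degree $0$. This suffices, since $\phi_t\in\Lambda$ by
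Lemma~\ref{lem:oct}(b). Take $\phi_0=G$ and $\phi_1=G-(|G|/t)F$.

Let $1\le i<t$. The numbers $d_{\phi_i}(S)/g_i(F)$ with $|S|=i$ form an integer
vector on the $i$th layer in which all smaller sets have degree $0$. By
Lemma~\ref{lem:oct}(b), it is an integer combination of $i$-octahedra of that
layer. In the vector \eqref{eq:link}, sets of size less than $i$ have degree
$0$, and the degrees of the $i$-sets form $d_F(S)$ times an $i$-octahedron.
Permuting the vertices and combining different choices of $S$, we obtain
$g_i(F)$ times any $i$-octahedron in the same way. So we can subtract an element
of $L$ from $\phi_i$ to obtain $\phi_{i+1}$.
\end{proof}

For part (b) we cut $F$ into a bounded number of large pieces.

\begin{proof}[Proof of Lemma~\ref{lem:signed}(b)]
Let $e_1,\dots,e_t$ be the edges of $F$. For non-empty $J\subset[t]$, let $n_J$
count the vertices that lie in exactly the edges $e_j$ with $j\in J$. Consider
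the monoid of non-negative integer vectors $(h_J)$ for which
$\sum_{J\ni j}h_J$ does not depend on $j$. By Gordan's lemma it has a finite set
of non-zero generators $h^1,\dots,h^p$, depending only on $t$. Write
$(n_J)=\sum_c\lambda_ch^c$. Let $Q=\lceil4t/\eps\rceil$ and
$\lambda_c=Q\mu_c+\nu_c$ with $0\le\nu_c<Q$. Then
\[
  (n_J)=\sum_c\mu_c\,(Qh^c)+\sum_c\nu_ch^c
  \qquad\text{and}\qquad \sum_c\mu_c\le n/Q .
\]
Accordingly, we can cut $V(F)$ into $O(1)$ \emph{atoms}, which fall into at most
$p+1$ classes. The atoms of a class have the same size ($\mu_c$ or $1$), every
edge is a union of atoms, and all edges contain the same number $r_c$ of atoms
of class $c$. Add to each class $t$ disjoint \emph{spare} atoms of the same size
outside $V(F)$. This takes at most $t(n/Q+1)\le\eps n/2$ vertices. Let $q_c$ be
the resulting number of atoms of class $c$.

Let $\Sigma\subset\Omega$ consist of the unions of $r_c$ atoms from each class
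$c$, and let $\Gamma=\prod_cS_{q_c}$ act on $\Sigma$ by permuting atoms. The
images of $F$ under $\Gamma$ are tiles. We claim that they span $\Q^\Sigma$.
This proves the lemma, because up to isomorphism there are only $O(1)$
possibilities for the system of atoms, classes and edges, and $S_n$ is
transitive on points.

For an atom $a$ and $y\in\Sigma$, let $\xi_a(y)$ be $1$ if $a\subset y$ and $0$
otherwise. The permutation module of $S_{q_c}$ on $r_c$-sets is a direct sum of
pairwise non-isomorphic absolutely irreducible modules, one for each
$0\le j\le\min(r_c,q_c-r_c)$. The $j$th is spanned by the products of $j$
differences $\xi_a-\xi_b$ over disjoint pairs of atoms (see~\cite{James}). If
the claim fails, then the orthogonal complement of the span is a non-zero
$\Gamma$-submodule. So there are numbers $j_c$ such that $F$ is orthogonal to
all functions
\[
  g=\prod_c\prod_{i=1}^{j_c}(\xi_{a_{c,i}}-\xi_{b_{c,i}}),
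\]
where the $a_{c,i}$ and $b_{c,i}$ are distinct atoms of class $c$.

Choose all $a_{c,i}$ inside $e_1$ and all $b_{c,i}$ outside $e_1$, with
$b_{c,i}$ spare for $i\le t$. When $j_c>t$, also arrange that every edge that
differs from $e_1$ in class $c$ misses one of $a_{c,1},\dots,a_{c,t}$. Then
$g(e_1)=1$ and $g(e_j)\in\{0,1\}$ for all $j$, which is a contradiction.
\end{proof}

\section{Constructing a thin generating family}\label{sec:generate}

In this section we prove Lemma~\ref{lem:generate}. We first build a generating
family of octahedra that is small on average, but in which a point may be used
polynomially many times. We then remove the congestion by displacing every
octahedron a bounded random distance.

We use Chernoff's inequality in the following form. Let $Y_1,Y_2,\ldots$ take
values in $[0,1]$, and suppose that the expectation of $Y_i$ given the past is
always at most $\mu_i$, where $\sum\mu_i\le\eta n$. Then
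\begin{equation}\label{eq:chernoff}
  \PP\Bigl(\sum Y_i\ge\gamma n\Bigr)\le(e\eta/\gamma)^{\gamma n}.
\end{equation}
If $\eta=o(1)$, then the right-hand side is at most $4^{-n}$ for some
$\gamma=o(1)$. So we can afford a union bound over all $(k-1)$-sets.

\begin{lem}\label{lem:extend}
Let $\rho$ and $\kappa$ be rules and let $\cA$ be $\kappa\rho$-thin. After
revealing $\cA$, go through its members in some order and choose, for each $a$,
an object $a'$ or nothing. Suppose that, given the past, every value of $a'$ is
at most $O(1)$ times as likely as it is under $\rho(a)$. Then the family of the
objects $a'$ is $\kappa$-thin. In particular, it is thin if $\cA$ is thin.
\end{lem}

\begin{proof}
Given the past, the expected contribution of $a'$ to the load of $f$ is
$O(\PP(f\subset\kappa\rho(a)))$. Now apply \eqref{eq:chernoff} and the union
bound.
\end{proof}

Note also that, if a random family $\cA$ has an $S_n$-invariant distribution,
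then for any rule the expected load of each $(k-1)$-set is
\begin{equation}\label{eq:mean}
  \frac{k\,\mathbb E|\cA|}{\binom n{k-1}}\le\frac{n\,\mathbb E|\cA|}N .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:generate}]
Recall the constants $r$ and $s$ from \eqref{eq:constants}.

\medskip\noindent\emph{Step 1: the reserve.}
Let $m=\lceil Nn^{-4t-2}\rceil$ and choose points $b_1,\dots,b_m$ independently
and uniformly. For a point $x$, the expected number of indices $i$ with
$|x\sm b_i|=r$ is
\[
  \lambda=\frac mN\binom kr\binom{n-k}r\ge n^2 .
\]
So whp every point has between $\lambda/2$ and $2\lambda$ such indices.
\emph{Mark} each pair $(x,i)$ with $|x\sm b_i|=r$ independently with probability
$1/(\lambda\log n)$, and let $X$ be the set of points of $G$ that occur in a
marked pair.

Condition on a typical choice of the $b_i$. Then the points of $G$ belong to $X$
independently, with probabilities between $1/(4\log n)$ and $2/\log n$. By
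\eqref{eq:mean} with $\cA=\Omega$, the expected loads of $X$ are at most
$2n/\log n$ for any rule. So $X$ is thin by \eqref{eq:chernoff}, which gives
(a).

By Observation~\ref{obs:loose}(b), the proportion in (b) has mean at least
$\frac12(4\log n)^{1-t}$. Changing the status of one point $y$ changes it by at
most $c_y$, where $\sum c_y\le t$ and $c_y=O(1/(kn))$ by
Observation~\ref{obs:loose}(c). By McDiarmid's inequality, (b) fails at $x$ with
probability at most $\exp(-kn/(\log n)^{2t})$. Since $N\le n^k$, (b) holds whp.

\medskip\noindent\emph{Step 2: reducing to octahedra.}
By Lemma~\ref{lem:oct}(a), the group $\Z^\Omega/(\Lambda+M\Z^\Omega)$ has order
at most $2^\ell$, where $\ell=\lceil n^{2t}\log_2M\rceil$. Let $\bar L$ be the
image of $L$ in this group. Some $\ell$ tiles generate $\bar L$, and so do their
images under any permutation of $[n]$. Hence a uniformly random tile lies
outside a given proper subgroup of $\bar L$ with probability at least $1/\ell$,
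and the expected number of random tiles needed to generate $\bar L$ is at most
$\ell^2$.

Let $\cT_0$ consist of $\ell^3$ independent uniformly random tiles. Then $\cT_0$
generates $\bar L$ whp. Since $\ell^3=o(N)$, it is thin by \eqref{eq:chernoff}
and \eqref{eq:mean}. Let $X^+$ be the union of $X$ and the tiles of $\cT_0$;
this is a thin family of points.

It now suffices to find a thin family $\cO^*$ of octahedra such that whp
\begin{equation}\label{eq:goal}
  \text{every $\phi\in\Lambda+M\Z^\Omega$ supported on $X^+$ lies in
  $\gen{\cO^*}+M\Z^\Omega$.}
\end{equation}
Indeed, we can then write each member of $\cO^*$ as a signed sum of $2^t$ tiles,
uniformly and independently, and let $\cT$ consist of these tiles and $\cT_0$.
This family is thin by Lemma~\ref{lem:extend}, and it satisfies (c).

\medskip\noindent\emph{Step 3: a congested generating family.}
For each $i<m$, join $b_i$ to $b_{i+1}$ by a uniformly random shortest path, in
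which consecutive points are at distance $1$. Let $\cO$ be the family consisting
of
\begin{itemize}
\item[(i)] all octahedra inside $B(b,t)$, for each point $b$ of each path;
\item[(ii)] all octahedra inside $I(x,b_i)$, for each marked pair $(x,i)$;
\item[(iii)] all octahedra inside $I(x,b_i)$, for each point $x$ of a tile of
  $\cT_0$ and one $i$ with $|x\sm b_i|=r$.
\end{itemize}

We first check that \eqref{eq:goal} holds with $\cO$ in place of $\cO^*$. Work
modulo $\gen{\cO}$. By Lemma~\ref{lem:oct}(a), each point of $X^+$ is equivalent
to a vector supported on some $B(b_i,t-1)$. If $b,b'$ are consecutive on a path,
then $B(b,t-1)\subset B(b',t)$, so we can move a vector from $B(b,t-1)$ to
$B(b',t-1)$. Hence $\phi$ is equivalent to some $\psi\in\Lambda+M\Z^\Omega$
supported on $B(b_1,t-1)$. Choose $\chi$ with $\psi-M\chi\in\Lambda$. By
Lemma~\ref{lem:oct}(a) we may take $\chi$ to be supported on the same ball, and
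then $\psi-M\chi\in\gen{\cO}$ by Lemma~\ref{lem:oct}(b).

Call a rule $\rho$ from octahedra to octahedra \emph{diffuse} if each of its
values has probability $O(n^{-s})$. We claim that
\begin{equation}\label{eq:diffuse}
  \text{$\cO$ is $\kappa\rho$-thin for every diffuse rule $\rho$ and every
  $\kappa$.}
\end{equation}
There are at most $n^{2t}N$ octahedra in total, so by \eqref{eq:mean} the sum of
$\PP(f\subset\kappa(z))$ over all octahedra $z$ is at most $n^{2t+1}$. It
follows that
\[
  \PP\bigl(f\subset\kappa\rho(z)\bigr)=O(n^{2t+1-s})=O(n^{-2r-1})
\]
for all $z$ and $f$. In particular, the $O(n^{6t})$ octahedra in (iii)
contribute $o(1)$ to any load.

Group the other octahedra according to the index $i$. A group has at most
$n^{4t+1}$ octahedra from (i) and $O(n^{2r})$ from (ii), so it contributes at
most $1$ to any load. The groups with odd $i$ are independent, and so are those
with even $i$. Their distributions are $S_n$-invariant, and their expected total
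size is at most $mn^{4t+1}+O(N/\log n)=o(N)$. Now \eqref{eq:diffuse} follows
from \eqref{eq:chernoff} and \eqref{eq:mean}.

\medskip\noindent\emph{Step 4: removing the congestion.}
A \emph{source} is a member of $\cO$ or a point of $X^+$. If $z$ is an
octahedron or a point, then a \emph{shift} of $z$ is a sequence of $st$ disjoint
transpositions, each exchanging a vertex that lies in all points of $z$ with a
vertex that lies in none. Given a shift, split it into $t$ blocks of length $s$
and let $\sigma_1,\dots,\sigma_t$ be the products of the blocks. In the group
ring of $S_n$ put
\[
  v=\prod_{j=1}^t(1-\sigma_j),\qquad
  u=1-v=\sum_{\emptyset\ne J\subset[t]}(-1)^{|J|+1}\prod_{j\in J}\sigma_j .
\]
The identity $1-\tau_1\cdots\tau_s=\sum_l(1-\tau_l)\tau_1\cdots\tau_{l-1}$ shows
that, for each point $y$ of $z$, the vector $vy$ is a sum of $s^t$ octahedra.
Thus $uy$ is equivalent to $y$ modulo $\Lambda$, but it is supported at distance
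at least $s$ from $y$.

Choose a uniformly random shift of each source $z$, independently, and denote
the resulting elements by $u_z,v_z$. For each point $y$, list the sources that
contain $y$ in some order. For any two consecutive sources $z,z'$ in this list,
independently choose a uniformly random shift of $y$ that is disjoint from the
shifts of $z$ and $z'$, and denote the resulting elements by $u',v'$. Disjoint
shifts commute, so
\begin{equation}\label{eq:wire}
  (u_z-u')y=u_z(v'y)-u'(v_zy),
\end{equation}
and similarly for $z'$. The right-hand side expands into $O(1)$ octahedra, each
of which has been displaced from $y$. Let $\cO^*$ consist of the octahedra in
the expansions of
\begin{itemize}
\item $v_xx$, for $x\in X^+$;
\item $u_zz$, for $z\in\cO$;
\item the right-hand sides of all the identities \eqref{eq:wire}.
\end{itemize}

Let us prove \eqref{eq:goal}. By Step~3, $\phi\equiv\sum_{z\in\cO}c_zz\pmod M$
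for some integers $c_z$. Put $c_x=-\phi(x)$ for $x\in X^+$. Then, for every
point $y$, we have $\sum_zc_zz(y)\equiv0\pmod M$, where the sum is over all
sources and $z(y)$ is the coefficient of $y$ in $z$. Modulo $M$, the vector
$\sum_zc_zz(y)\,u_zy$ is therefore an integer combination of the differences
$(u_z-u_{z'})y$ for consecutive sources $z,z'$. These differences lie in
$\gen{\cO^*}$ by \eqref{eq:wire}. Summing over $y$ gives
\[
  \sum_{z\in\cO}c_z\,u_zz-\sum_{x\in X^+}\phi(x)\,(x-v_xx)
  \in\gen{\cO^*}+M\Z^\Omega .
\]
As $u_zz$ and $v_xx$ lie in $\gen{\cO^*}$, we obtain \eqref{eq:goal}.

It remains to show that $\cO^*$ is thin. Let $\rho_1$ be the rule that equips a
source $z$ with a uniformly random shift. Let $\rho_2$ be the rule that then
picks a uniformly random point $y$ of $z$ and a uniformly random shift of $y$
disjoint from the first shift, and returns a uniformly random one of the $O(1)$
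octahedra in \eqref{eq:wire} and in $u_zz$ (or $v_zz$, if $z$ is a point).

On octahedra, $\rho_2\rho_1$ is diffuse. Indeed, each of the $O(1)$ candidates
is the image of an octahedron under at least $s$ transpositions from one of the
two shifts, and this octahedron is determined by $z$, $y$ and the other shift.
Given these, the vertices brought in by the transpositions are chosen uniformly
from a set of size $n-k-O(1)$, and they can be read off from the image.

Fix a rule $\kappa$. By \eqref{eq:diffuse} and the thinness of $X^+$, the family
of sources is $\kappa\rho_2\rho_1$-thin. By Lemma~\ref{lem:extend}, the sources
with their shifts form a $\kappa\rho_2$-thin family. Since $k\ge10(st)^2$, a
uniformly random shift of $y$ that avoids the shift of $z$ also avoids that of
$z'$ with probability at least $1/2$. So, given the shifts of the sources, each
octahedron of $\cO^*$ that comes from a source $z$ has a distribution bounded by
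$O(1)$ times that given by $\rho_2$.

Finally, split $\cO^*$ into $O(1)$ families according to the position of $y$ in
$z$, whether $z'$ precedes or follows $z$, and the position of the octahedron in
its expansion. Each family has at most one octahedron per source, and these are
independent given the shifts of the sources. By Lemma~\ref{lem:extend}, each
family is $\kappa$-thin. Hence $\cO^*$ is thin.
\end{proof}

\section{Constructing the absorber}\label{sec:absorb}

We now turn to Lemma~\ref{lem:absorb}. All gadgets will be placed by the
following random greedy argument.

\begin{lem}\label{lem:place}
Let $\cA$ be thin and let $\Delta(Z)=o(n)$ whp. Let $\rho$ be a rule that
extends an object by a gadget whose points, called \emph{new}, form a loose set.
Then whp we can extend all members of $\cA$ so that their sets of new points are
disjoint from each other and from $Z$, and the extended objects form a thin
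family. The extensions can be chosen in any given order, and the conditional
distribution of each is at most twice that given by $\rho$.
\end{lem}

\begin{proof}
Let $Z'$ consist of $Z$ and the new points chosen so far. There is a constant
$c>0$ such that, while $\Delta(Z')\le cn$, the next set of new points avoids
$Z'$ with probability at least $1/2$. We choose the next extension conditioned
on this event, and stop if $\Delta(Z')>cn$. By Lemma~\ref{lem:extend} the chosen
extensions form a thin family. So whp $\Delta(Z')=o(n)$ at the end, and we never
stop early.
\end{proof}

A \emph{cap at $x$} is a set $P$ of $t-1$ points such that $P\cup\{x\}$ is a
tile. We use two kinds of gadget, following the construction of clique absorbers
by Delcourt, Kelly and Postle~\cite{DKP}.
\begin{itemize}
\item A \emph{booster} for a tile $T$ is a set $Y$ containing disjoint caps
  $P_y$ at the points $y\in T$, such that $Y$ and $Y\sm\bigcup_yP_y$ are both
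  tileable.
\item A \emph{hinge} for two disjoint caps $P,P'$ at the same point is a set
  $H$, disjoint from both, such that $H\cup P$ and $H\cup P'$ are both tileable.
\end{itemize}
We need them for an arbitrary $F$, and with sizes that do not depend on $k$.
Both come from one construction.

Let $E$ be a set of $O(1)$ points that leaves at least $\eps n/3$ vertices
unused, and let $J\subset E$. For each ordered pair of distinct $y,y'\in E$ pick
a uniformly random vertex of $y\sm y'$, and let $W$ be the set of picked
vertices. For $w\in W$ let $J_w=\{y\in J:w\notin y\}$. Put $w^0=w$, and for each
non-zero $h\in\{0,1\}^{J_w}$ let $w^h$ be a vertex not used by $E$; these
vertices are all distinct and are chosen uniformly at random. For
$g\in\{0,1\}^J$ and $y\in E$, obtain $y(g)$ from $y$ by replacing each
$w\in W\cap y$ with $w^{g|J_w}$. The sets $J_w$ with $w\in W\cap y$ have union
$J\sm\{y\}$, so
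\begin{equation}\label{eq:cube}
  y(g)=y'(g') \iff \text{$y=y'$, and $g$ and $g'$ agree on $J\sm\{y\}$.}
\end{equation}
If $T\subset E$ is a tile, then so is $T(g)=\{y(g):y\in T\}$. Let $E^*$ be the
set of all points $y(g)$. By Observation~\ref{obs:loose}(a), $E^*\sm E$ is
loose. Call $g$ \emph{even} or \emph{odd} according to its number of ones.

\medskip\noindent\emph{Boosters.}
Take $E=J=T$. By \eqref{eq:cube}, the tiles $T(g)$ with $g$ even partition
$E^*$, and so do those with $g$ odd. The first partition contains $T$. In the
second, the points $y\in T$ lie in the distinct tiles $T(1_y)$. So $E^*\sm T$ is
a booster, with $P_y=T(1_y)\sm\{y\}$.

\medskip\noindent\emph{Hinges.}
Let $T=P\cup\{x\}$ and $T'=P'\cup\{x\}$. Suppose first that $E=T\cup T'$ leaves
$\eps n/3$ vertices unused, and take $J=P\cup P'$. By \eqref{eq:cube}, the tiles
$T(g)$ with $g$ even and $T'(g)$ with $g$ odd together partition $E^*$. The same
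holds with the parities exchanged. One partition contains $T$ and the other
contains $T'$, so $E^*\sm E$ is a hinge.

In general, choose at random $\lceil\eps n/3\rceil$ vertices unused by $T$ and
the same number unused by $T'$, and let $P''$ be a uniformly random cap at $x$
that avoids all these vertices. This cap is loose by
Observation~\ref{obs:loose}(a). Once it has been placed, the construction above
gives a hinge $H_1$ for $P,P''$ and a hinge $H_2$ for $P'',P'$. If all these sets
are disjoint, then $H_1\cup P''\cup H_2$ is a hinge for $P,P'$. So three
applications of Lemma~\ref{lem:place} suffice to place a hinge.

\begin{lem}\label{lem:single}
Let $\Delta(Z)=o(n)$ whp. Suppose that we have a thin family of signed sums of
$O(1)$ tiles, each of which is equal to a set $S\subset Z$. Then whp we can give
each member of the family a set $A_S$ such that $A_S$ and $A_S\cup S$ are
tileable, these sets are disjoint from each other and from $Z$, and their union
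has $\Delta=o(n)$.
\end{lem}

\begin{proof}
Consider one signed sum. Pair each occurrence of a point in a negative tile with
its own occurrence of the same point in a positive tile. Exactly one positive
occurrence of each point of $S$ is left unpaired. Using $O(1)$ applications of
Lemma~\ref{lem:place}, place a booster for each tile, and a hinge for the two
caps corresponding to each pair. Let $A_S$ be the union of these gadgets.

To tile $A_S$, tile the boosters of the positive tiles whole, tile those of the
negative tiles without their caps, and tile each of these caps together with its
hinge. To tile $A_S\cup S$, exchange the roles of the positive and negative
tiles, and combine the unpaired caps with the points of $S$.
\end{proof}

A point may lie in many tiles of $\cT$, so we cannot provide a set $A_S$ for
every collection of caps at that point. Instead we arrange the caps along a
path, as in the multiplicity reduction of~\cite{DP}.

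\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Everything below is placed so as to avoid $Z$ and all points placed earlier.
Take $M$ copies of each tile in $\cT$ and place a booster for each copy. For
each point $x$, let $P_1,\dots,P_\mu$ be the caps at $x$ provided by these
boosters. For $i=1,\dots,\mu-1$ in turn, use Lemma~\ref{lem:place} to place a
uniformly random collection $C_i$ of $M$ disjoint caps at $x$. Such collections
exist, and are loose, by Observation~\ref{obs:loose}. Put $C_0=C_\mu=\emptyset$.

The family of all objects $(x,P_i,C_{i-1},C_i)$ is thin. Indeed, the pairs
$(x,P_i)$ form a thin family. The collections $C_{i-1}$ and $C_i$ are chosen in
consecutive steps, and their joint conditional distribution is at most four
times that given by a rule depending only on $x$. So Lemma~\ref{lem:extend}
applies to the even and to the odd values of $i$ separately.

For each such object and each non-empty subcollection of its caps whose size is
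divisible by $M$, let $S$ be the union of the subcollection. Then $S$ is the sum
of the tiles $P\cup\{x\}$ over the caps $P$ involved, minus $Mx$ or $2Mx$. Using
a uniformly random decoder at $x$, we write $S$ as a signed sum of $O(1)$ tiles.
These signed sums form a thin family by Lemma~\ref{lem:extend}, so
Lemma~\ref{lem:single} provides sets $A_S$. Let $A$ be the union of the
boosters, the caps in the collections $C_i$, and the sets $A_S$. Then
$\Delta(A)=o(n)$ whp.

Now let $R\subset Z$ lie in $\gen{\cT}+M\Z^\Omega$. Modulo $M$, it is the sum of
some of our copies of tiles. Tile the boosters of these copies without their
caps, which we call \emph{free}, and tile the other boosters whole. At a point
$x$, the number of free caps is congruent modulo $M$ to $1$ if $x\in R$ and to
$0$ otherwise. If $x\in R$, combine it with one of its free caps. The number of
free caps that remain at each point is now divisible by $M$.

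For $i=1,\dots,\mu$ in turn, form a set $S_i$ from $P_i$ if it is still free,
the caps of $C_{i-1}$ not used in $S_{i-1}$, and just enough caps of $C_i$ to
make the number of caps divisible by $M$. When $i=\mu$ no caps of the last kind
are needed, because the total is divisible by $M$. Tile $A_{S_i}\cup S_i$ for
each non-empty $S_i$, and tile all other sets $A_S$ on their own. This gives a
tiling of $A\cup R$.
\end{proof}

\section{Concluding remarks and open problems}

Theorem~\ref{thm:main} becomes false if $F$ is allowed to use every vertex. Let
$6$ divide $n$, let $k=n-2$, and let $F$ consist of the complements of the three
edges of a triangle. Each edge of $F$ has a private vertex, so \eqref{eq:div}
holds. However, an $F$-decomposition of $K_n^{(k)}$ would give a Steiner triple
system of even order.

On the other hand, the proof of Lemma~\ref{lem:signed}(a) uses only $t$ vertices
outside $F$. This suggests that a bounded amount of room is enough.

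\begin{conj}\label{conj:additive}
For every $t$ there exists $c(t)$ such that, if $F$ is a $k$-graph with $t$
edges and $n\ge|V(F)|+c(t)$, then \eqref{eq:div} implies that $K_n^{(k)}$ has an
$F$-decomposition.
\end{conj}

Our method does not reach this far, because decoders of bounded size need not
exist. If $F$ consists of two disjoint edges, then a decoder contains an odd
cycle of $KG(n,k)$, and such a cycle has length at least $n/(n-2k)$.

The number of edges is fixed throughout this paper. Our results therefore give
no new Steiner systems, as a complete $k$-graph with more than one edge has at
least $k+1$ edges. We have made no attempt to control the dependence on $t$, and
it would be interesting to know the truth.

\begin{qn}
How quickly may $t$ grow with $n$ in Theorem~\ref{thm:main}? In particular, for
fixed $\eps$, can $n_0$ be taken to be polynomial in $t$?
\end{qn}

\end{document}
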